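\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Nat}{\mathbf{N}}
\newcommand{\GR}{\mathsf{GR}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cat}{{}^\frown}

\title{The strength of Gowers' Ramsey Theorem for block sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logical strength of the Ramsey-type theorem that Gowers proved in order to solve Banach's homogeneous space problem. Over $\RCA$ it is equivalent to $\Pi^1_1$-comprehension. The same is true of its restriction to pairs of vectors in Hilbert space. This Ramsey theorem for pairs is therefore strictly stronger than Ramsey Theorem for Schreier families of all countable orders, and than the Open Ramsey Theorem. It has an arithmetical instance such that Kleene's $\mathcal O$ is arithmetical in every solution. The lower bound uses the distortion of Hilbert space to write paths of trees into block subspaces.
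\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with a Schauder basis $(e_n)_{n\in\Nat}$. For nonzero finitely supported vectors, $u<v$ means $\max\supp u<\min\supp v$. A \emph{block sequence} is a finite or infinite sequence $v_0<v_1<\cdots$ of unit vectors. A \emph{block subspace} is the linear span of an infinite block sequence. A set $\sigma$ of finite block sequences is \emph{large} if every block subspace contains all the terms of some member of $\sigma$. For a sequence $\Delta=(\delta_i)$ of positive numbers, $\sigma_\Delta$ consists of the block sequences $(v_i)_{i<n}$ for which some $(v'_i)_{i<n}\in\sigma$ satisfies $\|v_i-v_i'\|<\delta_i$ for all $i<n$.

In each round of \emph{Gowers' game} in a block subspace $Y$, Player I names a block subspace of $Y$, and Player II picks from it the next term of a block sequence. Player II \emph{wins for} a set $\rho$ if at some point her sequence belongs to $\rho$. Our subject is the following theorem.

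\begin{theorem}[Gowers \cite{Gow96,Gow02}]\label{thm:gowers}
For every large $\sigma$ and every $\Delta$ there is a block subspace in which Player II has a winning strategy for $\sigma_\Delta$.
\end{theorem}

We call this statement $\GR$. (Gowers allows vectors of norm at most $1$. We use the customary normalized form, as in \cite{BL}.) We write $\GR^2(\ell_2)$ for the special case in which $X=\ell_2$ with its usual basis, $\sigma$ is a set of pairs, and $\delta_0=\delta_1=1/8$.

From Theorem \ref{thm:gowers} Gowers deduced that every infinite-dimensional Banach space contains an unconditional basic sequence or a hereditarily indecomposable subspace. Together with work of Komorowski and Tomczak-Jaegermann \cite{KT}, this showed that $\ell_2$ is the only infinite-dimensional Banach space isomorphic to all its infinite-dimensional closed subspaces.

Carlucci and Zdanowski \cite{CZ} measured the strength of a simpler Ramsey principle connected with Banach spaces, the one for the Schreier family of exactly large sets. They showed that it corresponds to the $\omega$th Turing jump, and conjectured that higher Schreier families correspond to higher jumps. Carlucci, Volpi and Zdanowski \cite{CVZ} have confirmed this below $\Gamma_0$. The computability-theoretic side goes back to Clote \cite{Clo}. In this body of work strength grows with the size of the sets that are colored, and it never exceeds $\ATR$.

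We show that Gowers' theorem lies above this whole hierarchy, and that its strength has a different source. Over $\RCA$, both $\GR$ and $\GR^2(\ell_2)$ are equivalent to $\PCA$, the strongest of the five basic systems of Reverse Mathematics (Theorem \ref{thm:main}). For sequences of length one $\GR$ is trivial. So the full strength appears at length two, and longer sequences add nothing.

To our knowledge the strength of $\GR$ has not been determined before. Two earlier equivalences with $\PCA$ are closest in spirit. One is Simpson's, for the Galvin--Prikry Theorem for $\Delta^0_2$ partitions of the \emph{infinite} subsets of $\Nat$ \cite[Section VI.6]{Sim}. The other is due to Humphreys and Simpson \cite{HS} and concerns the existence of weak-$*$ closures. In $\GR^2(\ell_2)$ the objects being partitioned are finite, and the conclusion mentions no closure or minimal object.

The analytic tools of our lower bound come from Schlumprecht \cite{Sch} and from the solution of the distortion problem by Odell and Schlumprecht \cite{OS}. The new step uses them to attach to each tree $T$ a coloring of the sphere of $\ell_2$ in two colors. If $T$ has a path, then each block subspace either contains monochromatic subspaces of both colors, or allows us to define a path arithmetically.

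\section{$\GR$ and Ramsey Theorem}

We first say how $\GR$ is expressed in second order arithmetic, following \cite{Sim} for the coding of Banach spaces.

From now on a \emph{unit vector} is the normalization of a nonzero finitely supported rational vector. It is coded by its positive multiple with coprime integer coordinates. Since $\Delta$ is arbitrary, the usual small perturbation argument shows that this restriction does not change the content of Theorem \ref{thm:gowers}. A block subspace is coded by the block sequence spanning it. We write $Z\le Y$ if $Z$ is a block subspace of $Y$. A \emph{tail} of $Y$ is obtained by deleting finitely many initial terms of that sequence. A set of unit vectors is \emph{asymptotic in $Y$} if it meets every $Z\le Y$.

\begin{definition}
A \emph{winning strategy for $\rho$ in $Y$} is a nonempty tree $W$ of finite block sequences in $Y$ such that $W$ has no infinite path, every leaf of $W$ is in $\rho$, and for every other $s\in W$ the set $\{v:s\cat v\in W\}$ is asymptotic in $Y$.
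\end{definition}

Such a tree tells Player II how to win. Conversely, a winning strategy in the informal sense gives such a tree: choose recursively for each node one partial play that produces it, and take as successors the replies to all continuations of that play. We shall see that over $\ACA$ our lower bound does not depend on this coding.

Provably in $\RCA$, every node of $W$ extends to a leaf. So if $\rho$ consists of pairs, we have
\begin{equation}\label{eq:pairs}
\forall Z\le Y\ \exists v\in Z\ \forall Z'\le Y\ \exists w\in Z'\quad (v,w)\in\rho,
\end{equation}
and every node $v$ of length one in $W$ has the property required of $v$ here.

For comparison we collect what is known about colorings of subsets of $\Nat$. A finite set $s$ is \emph{exactly large} if $|s|=\min s+1$. This use of `large' is unrelated to Gowers'.

\begin{theorem}\label{thm:known}
The following hold over $\RCA$.
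\begin{enumerate}
\item \textup{(Jockusch \cite{Joc}, Simpson \cite[Theorem III.7.6]{Sim})} For each $n\ge3$, Ramsey Theorem for $n$-tuples is equivalent to $\ACA$.
\item \textup{(Carlucci--Zdanowski \cite{CZ})} Ramsey Theorem for exactly large sets is equivalent to closure under the $\omega$th Turing jump.
\item \textup{(Friedman--McAloon--Simpson, see \cite[Theorem V.9.7]{Sim})} The Clopen and the Open Ramsey Theorems are equivalent to $\ATR$.
\end{enumerate}
\end{theorem}

A vector has a beginning and an end, so a pair of vectors can carry the triple of numbers used in Jockusch's coding of the halting problem. This gives a first lower bound.

\begin{proposition}\label{prop:aca}
$\GR^2(\ell_2)$ implies $\ACA$ over $\RCA$.
\end{proposition}

\begin{proof}
We show that the range of an injection $g:\Nat\to\Nat$ exists. For a unit vector $v$ let $a(v)$ be the least $n$ with $\sum_{i\le n}v(i)^2\ge1/4$, and let $b(v)$ be the least $n$ with $\sum_{i\le n}v(i)^2\ge3/4$. If $\|v-v'\|<1/8$, then $\min\supp v\le a(v')$ and $b(v')\le\max\supp v$. Put
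$$\sigma=\{(v,w): v<w,\text{ and } g(t)>a(v)\text{ whenever } b(v)<t\le a(w)\}.$$

To see that $\sigma$ is large, let $(z_j)$ be an infinite block sequence. There is $t_0$ such that $g(t)>\max\supp z_0$ for all $t>t_0$. Take $m\ge1$ with $\min\supp z_m>t_0$. Take a unit vector $v=\alpha z_0+\beta z_m$ with $1/4<\alpha^2<3/4$. Then $(v,z_{m+1})\in\sigma$.

Let $W$ be a winning strategy for $\sigma_\Delta$, let $v$ be a node of length one, and let $t>\max\supp v$. There is $w$ with $\min\supp w\ge t$ such that $(v,w)$ is within $\Delta$ of some $(v',w')\in\sigma$. Then $b(v')<t\le a(w')$, so $g(t)>a(v')\ge\min\supp v$. To decide whether $n$ is in the range of $g$, we search $W$ for such a $v$ with $\min\supp v\ge n$, and inspect $g(t)$ for $t\le\max\supp v$.
\end{proof}

\section{$\GR$ and Second Order Arithmetic with $\Pi^1_1$-comprehension}

Our proof passes through the following \emph{Asymptotic Pigeonhole Principle}, which mentions no game.

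\begin{quote}
$\AP$: For every sequence $(\chi_j)_{j\in\Nat}$ of colorings of the unit vectors of $\ell_2$ in two colors there is a block subspace $Y$ with the following property. For each $j$ there is $i<2$ such that the unit vectors at distance less than $1/8$ from $\chi_j^{-1}(i)$ form an asymptotic set in $Y$.
\end{quote}

\begin{theorem}\label{thm:main}
Over $\RCA$, each of the following implies the others.
\begin{enumerate}
\item $\GR$,
\item $\GR^2(\ell_2)$,
\item $\ACA+\AP$,
\item $\PCA$.
\end{enumerate}
\end{theorem}

Statement (2) is a case of (1). Propositions \ref{prop:aca} and \ref{prop:ap} lead from (2) to (3). Theorem \ref{thm:lower} leads from (3) to (4), and Theorem \ref{thm:upper} from (4) to (1).

\subsection{Lower Bounds}

In this subsection we reason in $\ACA$. The symbols $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ denote the Euclidean norm and inner product on the space $c_{00}$ of finitely supported real sequences. Absolute values, products, quotients and square roots of vectors are taken coordinatewise. For an interval $E$ of integers, $Ex$ is the restriction of $x$ to $E$.

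\subsubsection*{Averages and marks}

Let $f(t)=\log_2(t+1)$. Schlumprecht's norm \cite{Sch} on $c_{00}$ is determined by
$$\|x\|_S=\max\Big\{\|x\|_\infty,\ \max_{n\ge2}\frac{[x]_n}{f(n)}\Big\},\qquad
[x]_n=\max_{E_1<\dots<E_n}\sum_{i=1}^n\|E_ix\|_S,$$
where the $E_i$ are intervals. It is computed by a finite recursion on the size of the support. Each $[\cdot]_n$ is a norm that depends only on $|x|$, and is nondecreasing in $|x|$ and in $n$. We have $\|x\|_S=[x]_1\le[x]_n\le\|x\|_1$.

We use two elementary facts from \cite{Sch}. The function $t/f(t)$ is concave on $[1,\infty)$, and a sum of $r\geq1$ distinct basis vectors has $S$-norm $r/f(r)$. The second is proved by induction on $r$. Together they give
\begin{equation}\label{eq:basis}
[e_1+\dots+e_k]_M\le k/f(k/M)\qquad(k\ge M).
\end{equation}

The ideas in the next three lemmas are not ours. Lemma \ref{lem:ris} is a form of the estimate for rapidly increasing sequences in \cite{Sch,GM}. Lemmas \ref{lem:flat} and \ref{lem:sum} follow the entropy argument of \cite{OS}. We include proofs because we need these particular statements, and need them in $\ACA$. The proofs use only finite-dimensional analysis, and the inductions become arithmetical when restricted to rational vectors.

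\begin{lemma}\label{lem:ris}
For every $\eta>0$ there is a positive integer $D$ with the following property. Let $x_1,\dots,x_k\in c_{00}$ be supported in successive intervals. Let $m_1,\dots,m_k$ be positive integers with $\eta f(m_j)\ge|\supp x_i|$ whenever $i<j$. Then for every $M\ge1$, setting $\lambda_j=[x_j]_{MDm_j}$, we have
$$\Big[\sum_jx_j\Big]_M\le\Big[\sum_j\lambda_je_j\Big]_M+2\eta\sum_j\lambda_j.$$
\end{lemma}

\begin{proof}
Fix $n_0\ge2$ with $\eta f(n_0)\ge1$, and put $\theta=1/f(2)<1$. Write $x=\sum_jx_j$. We prove by induction on $d$, for all such sequences and all $M$, that
\begin{equation}\label{eq:ind}
[x]_M\le\Big[\sum_j\lambda_je_j\Big]_M+(\theta^d+\eta)\sum_j\lambda_j,
\qquad\text{where }\lambda_j=[x_j]_{Mn_0^dm_j}.
\end{equation}
The lemma follows with $D=n_0^d$, where $\theta^d\le\eta$.

For fixed $d$, the case $M=1$ implies the general case. Given $E_1<\dots<E_M$, put $\lambda_{ij}=[E_ix_j]_{n_0^dm_j}$, so that $\sum_i\lambda_{ij}\le\lambda_j$. The case $M=1$, applied to each $E_ix$, gives
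$$\sum_i\|E_ix\|_S\le\sum_i\Big\|\sum_j\lambda_{ij}e_j\Big\|_S+(\theta^d+\eta)\sum_j\lambda_j.$$
The first term on the right is a convex function of the array $(\lambda_{ij})$. Maximize it over the nonnegative arrays with $\sum_i\lambda_{ij}\le\lambda_j$ and with $\lambda_{ij}=0$ whenever $E_ix_j=0$. The maximum is attained at an extreme point, where for each $j$ at most one $\lambda_{ij}$ is nonzero. There the sets $\{j:\lambda_{ij}\ne0\}$ are successive, so the maximum is at most $[\sum_j\lambda_je_j]_M$.

For $d=0$ and $M=1$, (\ref{eq:ind}) follows from the triangle inequality. Assume (\ref{eq:ind}) for $d$, and put $\lambda_j=[x_j]_{n_0^{d+1}m_j}$. We bound $\|x\|_S$. If $\|x\|_S=\|x\|_\infty$, it is at most $\max_j\lambda_j\le\|\sum_j\lambda_je_j\|_S$. Otherwise $\|x\|_S=[x]_n/f(n)$ for some $n\ge2$. If $n\le n_0$, apply (\ref{eq:ind}) with $M=n$ and divide by $f(n)\ge1/\theta$.

Suppose $n>n_0$. Let $j_0$ be the last index with $m_{j_0}<n$, or $0$ if there is none. For $j>j_0$ we have $[x_j]_n\le\lambda_j\le\eta f(n)\lambda_j$. For $j<j_0$ we have $[x_j]_n\le|\supp x_j|\,\lambda_j\le\eta f(n)\lambda_j$. If $j_0\geq1$, then $[x_{j_0}]_n\le f(n)\lambda_{j_0}$. Hence $\|x\|_S\le\max_j\lambda_j+\eta\sum_j\lambda_j$, which suffices.
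\end{proof}

\begin{definition}
In this definition $x,y,\varphi,\psi$ are nonnegative rational vectors in $c_{00}$.
\begin{enumerate}
\item An \emph{$M$-average} is a vector $\sqrt{x\varphi}$, where $[x]_M\le1$ and $\ip{\varphi}{\xi}\le\|\xi\|_S$ for all $\xi$.
\item A \emph{mark of weight $k$} is a vector $\sqrt{y\psi}$, where $\|y\|_S\le1$ and $\ip{\psi}{\xi}\le[\xi]_k/f(k)$ for all $\xi$.
\item A unit vector $u$ is \emph{$M$-flat} if $\||u|-a\|<1/M$ for some $M$-average $a$.
\end{enumerate}
\end{definition}

These notions are arithmetical, since it is enough to test rational $\xi$. The conditions on $x,y,\varphi,\psi$ survive when coordinates are decreased. In particular, in (3) we may take $x$ and $\varphi$ supported in $\supp u$. Averages and marks have Euclidean norm at most $1$. If $w=\sqrt{y\psi}$ is a mark of weight $k$, and $a=\sqrt{x\varphi}$ is an $M$-average with $M\ge k$, then
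\begin{equation}\label{eq:small}
\|w\|_\infty^2\le\frac1{f(k)}\qquad\text{and}\qquad
\ip aw^2\le\ip\psi x\ip\varphi y\le\frac1{f(k)}.
\end{equation}
The first bound comes from taking $\xi=e_i$, and the second from the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:flat}
For every $M\ge1$, every block subspace of $\ell_2$ contains an $M$-flat unit vector.
\end{lemma}

\begin{proof}
For a probability vector $\mu\in c_{00}$, let $K_\mu$ be the compact convex set of real $\varphi\ge0$ supported in $\supp\mu$ with $\ip\varphi\xi\le\|\xi\|_S$ for all $\xi$. Put
$$H(\mu)=\max_{\varphi\in K_\mu}\sum_{i\in\supp\mu}\mu(i)\ln\varphi(i).$$
Let $\varphi_\mu$ attain the maximum. It is positive on $\supp\mu$, and we put $x_\mu=\mu/\varphi_\mu$ there and $x_\mu=0$ elsewhere. Differentiating at $\varphi_\mu$ in the direction $\varphi-\varphi_\mu$ gives $\ip\varphi{x_\mu}\le1$ for every $\varphi\in K_\mu$. Thus $\|x_\mu\|_S\le1$.

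Let $(u_i)$ be the block sequence spanning the subspace. For a finite interval $I$ put $\mu_I=|I|^{-1}\sum_{i\in I}u_i^2$. Choose $\eta>0$ and $N\ge2$ with $\sqrt\eta+M/N<1/M$, and then $r$ with $\ln f(N^r)<r\eta$. For $s\le r$, divide $[0,N^r)$ into consecutive intervals $I$ of length $N^s$, and let $H_s$ be the mean of the numbers $H(\mu_I)$. The vector $f(N^r)^{-1}\sum_{i<N^r}\varphi_{u_i^2}$ belongs to $K_{\mu_{[0,N^r)}}$, so $H_r>H_0-r\eta$. Hence $H_{s+1}>H_s-\eta$ for some $s$.

It follows that some interval $I$, divided into $N$ equal intervals $I_1,\dots,I_N$, satisfies
$$H(\mu)>\frac1N\sum_jH(\mu_j)-\eta,\qquad\text{where }\mu=\mu_I,\ \mu_j=\mu_{I_j}.$$
Put $x=N^{-1}\sum_jx_{\mu_j}$ and $\varphi=\varphi_\mu$, and let $q=\varphi/\varphi_{\mu_j}$ on $\supp\mu_j$. Then $x\varphi=\mu q$. Moreover $\sum_i\mu(i)q(i)=\ip\varphi x\le1$ and $\sum_i\mu(i)\ln q(i)>-\eta$. Since $\sqrt t\ge1+\frac12\ln t$,
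$$\|\sqrt\mu-\sqrt{x\varphi}\|^2=1-2\sum_i\mu(i)\sqrt{q(i)}+\sum_i\mu(i)q(i)<\eta.$$

For any intervals $E_1<\dots<E_M$, at most $N+M$ of the vectors $E_ix_{\mu_j}$ are nonzero. So $[x]_M\le1+M/N$. Divide $x$ by $1+M/N$, which moves $\sqrt{x\varphi}$ by at most $M/N$, and round $x$ and $\varphi$ down to nearby rational vectors. We obtain an $M$-average at distance less than $1/M$ from $\sqrt\mu$. Now $\sqrt\mu$ is the absolute value of $|I|^{-1/2}\sum_{i\in I}u_i$, and a small change of the coefficients turns this into a unit vector in our sense.
\end{proof}

\begin{lemma}\label{lem:sum}
For every $M\geq1$ and all sufficiently large $k$ there is $\gamma:\Nat\to\Nat$ with the following property. Let $u_1<\dots<u_k$ be unit vectors, and put $b_0=0$ and $b_j=\max\supp u_j$. Suppose that each $u_j$ is $M_j$-flat, where $M_j\ge\gamma(b_{j-1})$. Let $z=k^{-1/2}\sum_ju_j$. Then there is a vector $w$ that is both an $M$-average and a mark of weight $k$, such that $\supp w\subseteq\supp z$ and $\||z|-w\|<1/M$.
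\end{lemma}

\begin{proof}
Let $k\ge M$, take $D$ from Lemma \ref{lem:ris} for $\eta=1/k$, and put $\gamma(b)=2MD\,2^{k(b+1)}$. Let $a_j=\sqrt{x_j\varphi_j}$ witness that $u_j$ is $M_j$-flat, with $x_j$ and $\varphi_j$ supported in $\supp u_j$. Lemma \ref{lem:ris} applies with $m_j=2^{k(b_{j-1}+1)}$, and every $\lambda_j$ is at most $1$. By (\ref{eq:basis}),
$$\Big[\sum_jx_j\Big]_M\le\kappa,\qquad\text{where }\kappa=\frac k{f(k/M)}+2.$$
Put $x=\kappa^{-1}\sum_jx_j$ and $\psi=f(k)^{-1}\sum_j\varphi_j$. Then $[x]_M\le1$, and $\ip\psi\xi\le[\xi]_k/f(k)\le\|\xi\|_S$ for all $\xi$. Also
$$\sqrt{x\psi}=\Big(\frac k{\kappa f(k)}\Big)^{1/2}\cdot k^{-1/2}\sum_ja_j.$$
The first factor tends to $1$ as $k\to\infty$. Since the supports are disjoint, $k^{-1/2}\sum_ja_j$ is within $1/(2M)$ of $|z|$. So for large $k$ we may take $w=\sqrt{x\psi}$, after rounding $x$ and $\psi$ down.
\end{proof}

Fix integers $10^4=k_0<k_1<\cdots$ such that, for all $n\ge1$, Lemma \ref{lem:sum} applies to $(M,k)=(k_{n-1},k_n)$ and $f(k_n)\ge2k_{n-1}^2$. Then
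\begin{equation}\label{eq:weights}
\sum_{l>n}\frac1{f(k_l)}\le\frac1{k_n^2}\qquad(n\ge0).
\end{equation}

For $n\ge1$ let $C_n$ be the set of unit vectors $z$ for which there is a $w$ as in the conclusion of Lemma \ref{lem:sum}, with $(M,k)=(k_{n-1},k_n)$. We call $w$ a \emph{witness} for $z\in C_n$. By Lemmas \ref{lem:flat} and \ref{lem:sum}, each $C_n$ is asymptotic in $\ell_2$. By (\ref{eq:small}) and (\ref{eq:weights}),
\begin{equation}\label{eq:orth}
|\ip z{z'}|\le3/k_0\qquad(z\in C_n,\ z'\in C_l,\ n\ne l).
\end{equation}
The existence of such sets is the theorem of Odell and Schlumprecht. They allow Player II to announce a finite string by her first move, whatever subspace she is given.

\begin{proposition}\label{prop:ap}
$\GR^2(\ell_2)$ implies $\AP$ over $\ACA$. This remains true if the conclusion of $\GR^2(\ell_2)$ is weakened to \textup{(\ref{eq:pairs})} for $\rho=\sigma_\Delta$.
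\end{proposition}

\begin{proof}
Fix an injection $\pi\mapsto\#\pi$ from binary strings to positive integers. A \emph{$\pi$-code} is a vector $(u+z)/\sqrt2$, where $u<z$ are unit vectors, $\max\supp u<|\pi|$ and $z\in C_{\#\pi}$.

Codes of different strings are more than $1/2$ apart. Indeed, let them be $(u+z)/\sqrt2$ and $(u'+z')/\sqrt2$, with $\min\supp z\le\min\supp z'$. Their inner products with $z'$ are $\ip z{z'}/\sqrt2$ and $1/\sqrt2$, and (\ref{eq:orth}) applies.

Given $(\chi_j)$, let $\sigma$ consist of the pairs $v<w$ such that, for some $\pi$, the vector $v$ is at distance less than $1/8$ from a $\pi$-code and $\chi_j(w)=\pi(j)$ for all $j<|\pi|$. We check that $\sigma$ is large. Let $(z_l)$ be an infinite block sequence and $m=1+\max\supp z_0$. Some string $\pi$ equals $(\chi_j(z_l))_{j<m}$ for infinitely many $l$. The span of $(z_l)$ contains some $z\in C_{\#\pi}$ with $z>z_0$, and hence a unit vector $v$ close to the $\pi$-code $(z_0+z)/\sqrt2$. Then $(v,z_l)\in\sigma$ for a suitable $l$.

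Let $Y$ satisfy (\ref{eq:pairs}) for $\sigma_\Delta$, and fix $j$. Applying (\ref{eq:pairs}) to a tail of $Y$, we get $v$ with $\min\supp v>j$ such that $\{w:(v,w)\in\sigma_\Delta\}$ is asymptotic in $Y$. There is exactly one $\pi$ such that $v$ is at distance less than $1/4$ from a $\pi$-code $(u+z)/\sqrt2$. The support of $v$ must meet that of $u$, so $j<|\pi|$. Every $w$ with $(v,w)\in\sigma_\Delta$ is therefore at distance less than $1/8$ from $\chi_j^{-1}(\pi(j))$.
\end{proof}

\subsubsection*{Coding trees}

Let $T\subseteq\Nat^{<\Nat}$ be a tree. We shall write a path of $T$, together with a color, into a subspace of a given $Y$. To do so we take the basis vectors from sets $C_n$ whose indices code the color and the initial segments of the path. (Coding finite sequences by weights is a device of Maurey and Rosenthal \cite{MR}.) The color must then be recognizable on the entire sphere of the subspace. This cannot always be arranged, since $Y$ may itself have been built in this way with the other color. We prove that when the construction fails, a path of $T$ can be recovered from $Y$.

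Fix an injection $\nu$ from $2\times\Nat^{<\Nat}$ to the positive \emph{even} integers, such that $\nu(i,\tau)<\nu(i,\tau')$ whenever $\tau\subsetneq\tau'$.

\begin{definition}
A \emph{chain of color $i$} consists of nonempty nodes $\tau_1\subsetneq\dots\subsetneq\tau_r$ of $T$ and nonzero vectors $w_1<\dots<w_r$, where $w_j$ is a mark of weight $k_{\nu(i,\tau_j)}$. The numbers $\nu(i,\tau_j)$ are the \emph{indices} of the chain. For a finite $F\subseteq T$, the chain is \emph{above $F$} if it is empty or $\tau_1$ properly extends a member of $F$. For such a chain $c$ put
$$p_c(u)=\Big(\sum_j\ip{|u|}{w_j}^2\Big)^{1/2}.$$
\end{definition}

The function $p_c$ is a seminorm, and $p_c(u)\le\|u\|$. If $c$ is divided into subchains, then $p_c$ is at most the sum of their seminorms. Suppose that all indices of $c$ exceed $n$. By (\ref{eq:small}) and (\ref{eq:weights}),
\begin{align}
p_c(u)&\le\|u\|_1/k_n&&\text{for every }u,\label{eq:high}\\
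p_c(a)&\le1/k_n&&\text{if $a$ is an $M$-average and all weights of $c$ are at most $M$.}\label{eq:low}
\end{align}
So on a given flat vector only a bounded range of weights can have a substantial effect. The next definition concerns that range.

\begin{definition}
A finite set $F\subseteq T$ is \emph{avoidable in $Y$} if for every $L\ge1$ there are $M\ge L$ and an $M$-flat unit vector $u\in Y$, with $\min\supp u>L$, such that $p_c(u)\le1/L$ for every chain $c$ above $F$ whose weights all exceed $M$. We say that \emph{$Y$ detects $T$} if some finite subset of $T$ is not avoidable in $Y$.
\end{definition}

Both notions are arithmetical in $T$ and $Y$. The empty set is avoidable, by Lemma \ref{lem:flat}. Let $F^+$ be the set of immediate successors in $T$ of members of $F$. It may be infinite.

\begin{lemma}\label{lem:key}
Let $F\subseteq T$ be finite, and suppose that every finite subset of $F^+$ is avoidable in $Y$. Then for every $n\ge1$, every tail of $Y$ contains some $z\in C_n$ such that $p_c(z)\le5/\sqrt{k_n}$ for every chain $c$ above $F$ whose indices all exceed $n$.
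\end{lemma}

\begin{proof}
Put $k=k_n$, and take $\gamma$ from Lemma \ref{lem:sum} for $(k_{n-1},k_n)$. We choose unit vectors $u_1<\dots<u_k$ in the given tail, integers $M_1,\dots,M_k$, and integers $n=l_0<l_1<\dots<l_k$. As before, $b_0=0$ and $b_j=\max\supp u_j$.

At step $j$, let $F_j$ consist of those members of $F^+$ that are initial segments, proper or not, of some $\tau\in T$ with $\min_i\nu(i,\tau)\le l_{j-1}$. This set is finite, hence avoidable. So we can choose
$$M_j\ge\max\{k_{l_{j-1}},\gamma(b_{j-1})\}$$
and an $M_j$-flat vector $u_j$ beyond the previous ones, such that $p_c(u_j)\le1/k$ for every chain $c$ above $F_j$ whose weights exceed $M_j$. Then choose $l_j>l_{j-1}$ with $k_{l_j}\ge k\|u_j\|_1$. By Lemma \ref{lem:sum}, $z=k^{-1/2}\sum_ju_j$ belongs to $C_n$.

Let $c$ be a chain above $F$ whose indices exceed $n$. For each $j$ we divide $c$ into three subchains.
\begin{itemize}
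\item The terms of weight at most $M_j$. By (\ref{eq:low}) and flatness, their seminorm on $u_j$ is at most $1/k+1/M_j\le2/k$.
\item The remaining terms of index greater than $l_j$. By (\ref{eq:high}), their seminorm on $u_j$ is at most $1/k$.
\item The rest, which form a chain $c_j$. Its weights exceed $M_j$, and its indices lie in $(l_{j-1},l_j]$.
\end{itemize}
Suppose that some $c_j$ is nonempty, and let $j_0$ be the first such $j$. Let $\tau$ be a node of $c_{j_0}$. Since $c$ is above $F$, some initial segment of $\tau$ lies in $F^+$. This segment belongs to $F_j$ for every $j>j_0$. For such $j$ the nodes of $c_j$ properly extend $\tau$, so $c_j$ is above $F_j$ and $p_{c_j}(u_j)\le1/k$. For $j_0$ itself we use $p_{c_{j_0}}(u_{j_0})\le1$. In all cases
$$p_c(z)\le k^{-1/2}\sum_jp_c(u_j)\le k^{-1/2}\Big(1+k\cdot\frac4k\Big)=\frac5{\sqrt k}.$$
This completes the proof.
\end{proof}

We use Lemma \ref{lem:key} twice. With odd $n$ it extracts a path from $Y$, and with even $n$ it writes a path into a subspace of $Y$.

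\begin{lemma}\label{lem:path}
If $Y$ detects $T$, then $T$ has an infinite path.
\end{lemma}

\begin{proof}
Suppose that every finite subset of $F^+$ is avoidable. We claim that $F$ is avoidable. Given $L$, take an odd $n$ with $k_{n-1}\ge L$ and $5/\sqrt{k_n}\le1/L$. Lemma \ref{lem:key} gives $z\in C_n$ with $\min\supp z>L$. This vector is $k_{n-1}$-flat. Indices are even, so a chain whose weights exceed $k_{n-1}$ has all its indices greater than $n$. Thus $z$ and $M=k_{n-1}$ are as required.

Now let $F_0$ be a finite set that is not avoidable. By the claim and arithmetical comprehension, there is a sequence of finite sets $F_{m+1}\subseteq F_m^+$ none of which is avoidable. In particular they are all nonempty. They generate an infinite, finitely branching subtree of $T$, and K\"onig's Lemma gives a path.
\end{proof}

We now define the coloring. Call a chain $(w_j)$ of color $i$ \emph{clean} if $p_c(w_j)\le1/8$ for every $j$ and every chain $c$ of color $1-i$. Let $V_i$ be the collection of vectors $\sum_j\alpha_jw_j$, where $(w_j)$ is a clean chain of color $i$, $\alpha_j\ge0$ and $\sum_j\alpha_j^2\le1$. For a unit vector $v$ put
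$$\chi_T(v)=\begin{cases}0&\text{if }\operatorname{dist}(|v|,V_0)<1/4,\\1&\text{otherwise.}\end{cases}$$
Rational $\alpha_j$ suffice here, so $\chi_T$ is arithmetical in $T$, uniformly.

\begin{lemma}\label{lem:sep}
If $v$ is a unit vector and $\operatorname{dist}(|v|,V_i)<1/4$, then $\chi_T(v)=i$.
\end{lemma}

\begin{proof}
Let $v_0=\sum_j\alpha_jw_j\in V_0$ and $v_1=\sum_m\beta_mw'_m\in V_1$. We first show that $\ip{v_0}{v_1}\le1/4$. Let $B_j$ be the set of $m$ with
$$\min\supp w_j\le\min\supp w'_m\le\max\supp w_j.$$
The sets $B_j$ are pairwise disjoint. Since $(w_j)$ is clean, two applications of the Cauchy--Schwarz inequality give
$$\sum_j\sum_{m\in B_j}\alpha_j\beta_m\ip{w_j}{w'_m}\le\frac18\sum_j\alpha_j\Big(\sum_{m\in B_j}\beta_m^2\Big)^{1/2}\le\frac18.$$
Any other pair $(j,m)$ with $\ip{w_j}{w'_m}\ne0$ satisfies $\min\supp w'_m\le\min\supp w_j\le\max\supp w'_m$. By symmetry these pairs also contribute at most $1/8$.

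Suppose that $|v|$ were at distance less than $1/4$ from both $v_0$ and $v_1$. Then $\|v_0-v_1\|<1/2$. But $\|v_0\|,\|v_1\|>3/4$, so $\|v_0-v_1\|^2>9/8-1/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:both}
Suppose that $T$ has an infinite path and $Y$ does not detect $T$. Then for each $i<2$ there is $Z_i\le Y$ such that $\chi_T(v')=i$ for every unit vector $v'$ within $1/8$ of a unit vector of $Z_i$.
\end{lemma}

\begin{proof}
Let $P$ be a path, and put $n_j=\nu(i,P{\restriction}j)$ for $j\ge1$. Every chain is above the set $F$ whose only member is the root. Apply Lemma \ref{lem:key} to this $F$ to choose $z_1<z_2<\cdots$ in $Y$ with $z_j\in C_{n_j}$. Let $w_j$ be a witness for $z_j\in C_{n_j}$, and let $Z_i$ be the span of the $z_j$. These choices are arithmetical in $T$, $Y$ and $P$.

Each $(w_1,\dots,w_r)$ is a chain of color $i$. We check that it is clean. A chain $c$ of color $1-i$ does not have $n_j$ among its indices. Since $w_j$ is a $k_{n_j-1}$-average, (\ref{eq:low}) with $n=0$ bounds the contribution of the smaller indices to $p_c(w_j)$ by $1/k_0$. By the choice of $z_j$, and since $\||z_j|-w_j\|<1/k_0$, the larger indices contribute at most $5/\sqrt{k_0}+1/k_0$. The total is less than $1/8$.

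If $v=\sum_j\alpha_jz_j$ is a unit vector, then $|v|$ is within $1/k_0$ of $\sum_j|\alpha_j|w_j\in V_i$, because the supports are disjoint. If $\|v-v'\|\le1/8$, it follows that $\operatorname{dist}(|v'|,V_i)<1/4$. Now apply Lemma \ref{lem:sep}.
\end{proof}

\begin{theorem}\label{thm:lower}
$\AP$ implies $\PCA$ over $\ACA$.
\end{theorem}

\begin{proof}
By \cite[Lemma VI.1.1]{Sim} it is enough to show, for every sequence $(T_j)$ of trees, that $\{j:T_j\text{ has an infinite path}\}$ exists. Apply $\AP$ to the colorings $\chi_{T_j}$, obtaining $Y$. We claim that
\begin{equation}\label{eq:detect}
T_j\text{ has an infinite path}\iff Y\text{ detects }T_j.
\end{equation}
The implication from right to left is Lemma \ref{lem:path}. If the other implication failed, Lemma \ref{lem:both} would give $Z_0,Z_1\le Y$. For each $i$, the subspace $Z_{1-i}$ would contain no unit vector at distance less than $1/8$ from $\chi_{T_j}^{-1}(i)$. This contradicts the choice of $Y$. The right side of (\ref{eq:detect}) is arithmetical, so the required set exists.
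\end{proof}

Every computable clopen partition of the infinite subsets of $\Nat$ has a hyperarithmetical homogeneous set \cite{Sol}. For Gowers' theorem the situation is quite different.

\begin{corollary}
There is an arithmetical large set $\sigma$ of pairs in $\ell_2$ such that, for $\delta_0=\delta_1=1/8$, Kleene's $\mathcal O$ is arithmetical in every block subspace in which Player II has a winning strategy for $\sigma_\Delta$.
\end{corollary}

\begin{proof}
Take a computable sequence of trees such that $T_j$ is well-founded exactly when $j\in\mathcal O$. Let $\sigma$ be the set built from the colorings $\chi_{T_j}$ in Proposition \ref{prop:ap}, and use (\ref{eq:detect}).
\end{proof}

\subsection{Upper Bounds}

We return to an arbitrary space $X$ with a basis.

\begin{theorem}\label{thm:upper}
$\PCA$ proves $\GR$.
\end{theorem}

The usual proofs ask, for each position, whether Player II has a winning strategy in \emph{some} subspace. This is a $\Sigma^1_2$ question. We follow the combinatorial forcing of Gowers \cite{Gow02}, with the asymptotic game used by Rosendal \cite{Ros}. However, we first cut the payoff set down to a well-founded one. After that, $\Sigma^1_1$ questions are enough.

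Let $h$ be a function from finite block sequences to $\Nat$. A finite block sequence $t$ \emph{obeys} $h$ if $\min\supp t_i>h(t{\restriction}i)$ for all $i<|t|$. Given a set $\rho$ of finite block sequences, we say that $Y$ \emph{escapes from $s$}, with witness $h$, if no $t$ in $Y$ that obeys $h$ satisfies $s\cat t\in\rho$. Here $t$ may be empty. This property passes to block subspaces of $Y$.

\begin{lemma}[$\ACA$]\label{lem:net}
Let $\sigma$ be large, and suppose that it does not contain the empty sequence. Then there is $\rho\subseteq\sigma_\Delta$ such that the tree of initial segments of members of $\rho$ has no infinite path, and no block subspace escapes from the empty sequence.
\end{lemma}

\begin{proof}
Let $R$ be the tree of finite block sequences whose span contains no member of $\sigma$. It has no infinite path, since $\sigma$ is large. Let $\rho$ consist of the members of $\sigma_\Delta$ whose proper initial segments all lie in $R$. The first assertion is then clear.

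Let $Y$ and $h$ be given. We choose unit vectors $z_0<z_1<\cdots$ in $Y$ and finite sets $N_m$ of unit vectors in the span of $z_0,\dots,z_m$. First choose $z_m$ with $\min\supp z_m>h(s)$ for every block sequence $s$ from $\bigcup_{l<m}N_l$, including the empty one. Then choose $N_m$ so that, for every $a\le m$, each unit vector in the span of $z_a,\dots,z_m$ is at distance less than $\min_{i\le m}\delta_i$ from a member of $N_m$ in the same span.

Let $m$ be least such that the span of $z_0,\dots,z_m$ contains some $(t_0,\dots,t_r)\in\sigma$. Let $z_{a_i}$ and $z_{b_i}$ be the first and last of the $z_l$ that occur in $t_i$. Since $i\le b_i$, there is $t'_i\in N_{b_i}$ in the span of $z_{a_i},\dots,z_{b_i}$ with $\|t_i-t_i'\|<\delta_i$. The block sequence $t'=(t'_0,\dots,t'_r)$ obeys $h$ and belongs to $\sigma_\Delta$. Its proper initial segments lie in the span of $z_0,\dots,z_{m-1}$, so they belong to $R$. Hence $t'\in\rho$, and $h$ is not a witness.
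\end{proof}

\begin{lemma}[$\PCA$]\label{lem:exact}
Suppose that the tree of initial segments of members of $\rho$ has no infinite path. Then some block subspace escapes from the empty sequence, or there is a winning strategy for $\rho$ in some block subspace.
\end{lemma}

\begin{proof}
By \cite[Theorem VII.2.10]{Sim} there is a countable coded $\beta$-model $\mathcal M$ containing $\rho$. Thus every true $\Sigma^1_1$ statement with parameters in $\mathcal M$ has a witness in $\mathcal M$.

Enumerate the finite block sequences as $s_0,s_1,\dots$. We define block subspaces $Y_0\ge Y_1\ge\cdots$ in $\mathcal M$, starting with the span of the basis. Suppose that $\mathcal M$ contains some $Z\le Y_n$ and a witness $h$ that $Z$ escapes from $s_n$. Then we let $(Y_{n+1},h_n)$ be the first such pair, and call $s_n$ \emph{lost}. Otherwise we put $Y_{n+1}=Y_n$. This recursion is arithmetical in the code of $\mathcal M$. Choose unit vectors $y_0<y_1<\cdots$ with $y_n\in Y_{n+1}$, and let $Y$ be their span.

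If $s_n$ is lost, then $Y$ escapes from $s_n$ with witness $h'_n(t)=\max\{h_n(t),\max\supp y_n\}$. If $s_n$ is not lost, then no $Z\le Y$ escapes from $s_n$. For a tail of such a $Z$ would be a block subspace of $Y_n$ that escapes from $s_n$, and then $\mathcal M$ would contain one, together with a witness.

If the empty sequence is lost, we are done. Otherwise let $W$ be the tree of finite block sequences $s$ in $Y$ such that no initial segment of $s$, including $s$ itself, is lost, and no proper initial segment of $s$ is in $\rho$. A sequence with no extension in $\rho$ is lost, so $W$ has no infinite path. The members of $W\cap\rho$ are leaves.

Let $s\in W\setminus\rho$ and $Z\le Y$. Suppose that $s\cat v$ is lost for every unit vector $v\in Z$ beyond $s$. Let $h(\emptyset)$ bound the supports of the terms of $s$, and put $h(v\cat t)=h'_n(t)$ when $s\cat v=s_n$ is lost. Let $h$ be $0$ elsewhere. Then $h$ witnesses that $Z$ escapes from $s$, which is impossible. So $\{v:s\cat v\in W\}$ is asymptotic in $Y$, and $W$ is a winning strategy.
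\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If $\sigma$ contains the empty sequence there is nothing to prove. Otherwise take $\rho\subseteq\sigma_\Delta$ from Lemma \ref{lem:net}. By Lemma \ref{lem:exact}, some block subspace carries a winning strategy for $\rho$. It is also a winning strategy for $\sigma_\Delta$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

Lemma \ref{lem:exact} makes no use of the norm. It is a clopen case of Rosendal's exact Ramsey principle \cite{Ros} over the rationals. Its restriction to sets of pairs implies $\GR^2(\ell_2)$ over $\ACA$, by Lemma \ref{lem:net}. So that restriction, too, is equivalent to $\PCA$ over $\ACA$.

\section{Conclusion and Future Research}

Gowers' Ramsey Theorem for finite block sequences is equivalent to $\Pi^1_1$-comprehension, and so is its case for pairs in Hilbert space. In particular this case is not provable in $\ATR$, and it follows from none of the principles in Theorem \ref{thm:known}. Three questions remain open.

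First, we have not determined the strength of Gowers' dichotomy between unconditional sequences and hereditarily indecomposable subspaces. Our instances live in $\ell_2$, where the dichotomy is trivial. A reversal along the present lines would have to carry out the coding in a space without unconditional basic sequences, such as those of \cite{GM}.

Second, the lower bound depends on distortion. In $c_0$ every real Lipschitz function on the sphere is almost constant on the sphere of some block subspace \cite{Gow92}, so there is no analogue of the sets $C_n$. For which spaces does the theorem for pairs have the full strength of $\PCA$?

Third, Gowers \cite{Gow02} extended Theorem \ref{thm:gowers} to analytic sets of infinite block sequences. Tanaka \cite{Tan} determined the strength of the corresponding theorem for analytic sets of infinite subsets of $\Nat$. We do not know whether the gap between vectors and integers found here persists at that level.

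\end{document}
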